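\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
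\newcommand{\tr}{\operatorname{tr}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\mdimh}{\mathrm{mdim}_{\mathrm H}}
\newcommand{\mdimm}{\mathrm{mdim}_{\mathrm M}}

\title[Mean Hausdorff dimension and the Kaplan--Yorke formula]
{Mean Hausdorff dimension and the Kaplan--Yorke formula on the infinite dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An integer Laurent polynomial $f$ defines a linear map of $(\R/\Z)^{\Z^d}$ that commutes with the shift. Suppose that this map is expanding and that the differences of the exponents of $f$ generate $\Z^d$. We prove that the mean Hausdorff dimension and the metric mean dimension of every closed invariant set coincide, and that they are determined by its entropy through a Kaplan--Yorke formula with Lyapunov spectrum $\log|f|$. The same formula gives the information dimension rate of every ergodic measure. This extends Tsukamoto's formula for the $\times a$ map to maps that couple the sites, and the condition on the exponents is sharp. The main step shows that every spectral projection of an ergodic measure has the largest possible entropy.
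\end{abstract}

\maketitle

\section{Background}\label{section: background}

This paper computes the dimension per site of all closed invariant sets, and of all ergodic measures, of an expanding linear map that couples the sites of an infinite lattice. The answer involves a continuum of Lyapunov exponents. We begin by recalling the two lines of work that lead to the question. The theorems are in \S\ref{section: main results}, and \S\ref{subsection: organization} describes the plan of the proofs.

We write $\T=\R/\Z$ and $\X=\T^{\Z^d}$, where $d\geq1$. The shift on $\X$ is $(\sigma^kx)(i)=x(i+k)$. The symbol $|\cdot|$ is used for the max norm on $\Z^d$, for Haar measure on $\T^d$, and for the cardinality of a finite set.

\subsection{Mean Hausdorff dimension and Furstenberg's formula}

Let $\mathrm{dist}$ be the usual distance on $\T$, and set
\[
\mathbf d(x,x')=\sum_{i\in\Z^d}2^{-|i|}\mathrm{dist}(x(i),x'(i)),\qquad
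\mathbf d_N(x,x')=\max_{k\in[0,N)^d}\mathbf d(\sigma^kx,\sigma^kx').
\]
Let $X\subset\X$ be nonempty, closed and shift-invariant. Denote by $\#(X,\mathbf d_N,\varepsilon)$ the least number of sets of $\mathbf d_N$-diameter less than $\varepsilon$ that cover $X$. Denote by $\dim_{\mathrm H}(X,\mathbf d_N,\varepsilon)$ the supremum of those $\alpha\geq0$ such that $\sum_l(\operatorname{diam}U_l)^\alpha\geq1$ for every countable cover $\{U_l\}$ of $X$ by such sets. The \textbf{metric mean dimension} \cite{LW} and the \textbf{mean Hausdorff dimension} \cite{LT} are
\begin{align*}
\mdimm(X)&=\lim_{\varepsilon\to0}\lim_{N\to\infty}\frac{\log\#(X,\mathbf d_N,\varepsilon)}{N^d\log(1/\varepsilon)},\\
\mdimh(X)&=\lim_{\varepsilon\to0}\lim_{N\to\infty}\frac{\dim_{\mathrm H}(X,\mathbf d_N,\varepsilon)}{N^d}.
\end{align*}
Each has an upper and a lower version, and a formula for either quantity includes the assertion that its two versions agree. All four versions lie between the lower mean Hausdorff dimension and the upper metric mean dimension.

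For a shift-invariant probability measure $\mu$, let $\mathcal D_q$ be the partition of $\X$ according to which interval $[l/q,(l+1)/q)$ contains $x(0)$. The \textbf{information dimension rate} is
\[
\dim(\mu)=\lim_{q\to\infty}\frac{h_\mu(\sigma,\mathcal D_q)}{\log q},
\]
when the limit exists. Geiger and Koch \cite{GK} introduced it for $d=1$ and showed that it equals the mean square rate distortion dimension.

Furstenberg \cite{Furstenberg} proved that a closed $\times a$-invariant subset of $\T$ has Hausdorff and Minkowski dimension $\htop/\log a$. Tsukamoto \cite[\S3]{Tsukamoto} found the infinite dimensional analogue. He works with one-sided sequences.

\begin{theorem}[Tsukamoto]\label{theorem: Tsukamoto}
Let $a\geq2$ be an integer, and let $X\subset\T^{\mathbb N}$ be a closed set invariant under the shift and under multiplication by $a$. Then $\mdimh(X)=\mdimm(X)=\htop(X)/\log a$, where $\htop(X)$ is the entropy of the joint action.
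\end{theorem}

The same paper treats infinite dimensional self-similar sets and carpets. Huo \cite{Huo} extended the latter to sponges, and Liu, Pessil, Shi and \'Spiewak \cite{LPSS} computed the mean Hausdorff dimension of all full shifts. In these examples the linear map, when there is one, acts on each site separately. Tsukamoto \cite[\S4.1]{Tsukamoto} pointed out that sequence space has many more affine maps, and proposed the study of the corresponding self-affine sets.

\subsection{Coupled sites and the Kaplan--Yorke formula}

The continuous endomorphisms of $\X$ that commute with the shift are the maps
\[
(T_fx)(i)=\sum_kc_k\,x(i+k),\qquad f=\sum_kc_ku^k\in\Z[u_1^{\pm1},\dots,u_d^{\pm1}].
\]
They are known as linear cellular automata or linear coupled map lattices. We identify $f$ with the function $f(\theta)=\sum_kc_ke^{2\pi\sqrt{-1}\,k\cdot\theta}$ on $\T^d$, and call it \textbf{expanding} if $|f|>1$ everywhere. The Lyapunov exponent at the frequency $\theta$ is $\chi(\theta)=\log|f(\theta)|$. For Borel sets $E\subset\T^d$ we put
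\[
\lambda(E)=\int_E\chi\,d\theta .
\]

An \textbf{invariant set} is a nonempty closed shift-invariant set $X$ with $T_fX\subset X$. An \textbf{ergodic measure} is a probability measure that is invariant and ergodic for the joint action of $\sigma$ and $T_f$. The entropies $\htop(X)$ and $h_\mu$ always refer to this action of $\Z^d\times\Z_{\geq0}$.

The principle of Kaplan and Yorke \cite{KY} predicts that entropy fills the weakest directions first. The predicted dimension per site at entropy $h$ is therefore
\begin{equation}\label{eq: KY}
D_f(h)=\max\{|E| : \lambda(E)\leq h\}
=\inf_{c>0}\left(\frac hc+\int_{\T^d}\Bigl(1-\frac{\chi}{c}\Bigr)^+d\theta\right).
\end{equation}
If $f$ is not a monomial, then the level sets of $\chi$ are null. In that case, for $h\leq\lambda(\T^d)$, both extrema are attained at the set $E=\{\chi<c\}$ with $\lambda(E)=h$. Kaplan--Yorke densities are a standard tool in the physics of space-time chaos \cite{Grassberger,LPT,PW}, where they serve as upper bounds or as heuristic values for the true dimension per site. The following is a precise form of Tsukamoto's proposal for the endomorphisms of $\X$.

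\begin{problem}\label{problem: main}
Let $f$ be expanding. Do $\mdimh(X)$ and $\mdimm(X)$ coincide for every invariant set $X$? Are they equal to $D_f(\htop(X))$? Does every ergodic measure satisfy $\dim(\mu)=D_f(h_\mu)$?
\end{problem}

For constant $f$ the first two questions are the subject of Theorem \ref{theorem: Tsukamoto}. We know of no earlier answer for an $f$ that couples the sites.

Let us compare with finite dimensions. Kenyon and Peres \cite{KP} treated invariant sets of direct sums of conformal toral endomorphisms. There the Hausdorff and Minkowski dimensions usually differ, and entropy alone does not determine them. When the eigendirections are irrational, the projections along them have heavy overlaps. The basic tool for overlaps is Hochman's inverse theorem for entropy \cite{Hochman}. Jordan and Rapaport \cite{JR} passed from Bernoulli to ergodic measures on the line, and \cite{OpenAI,Rapaport} contain recent results without separation assumptions. These theorems concern a fixed ambient dimension as the scale tends to zero. In Problem \ref{problem: main} the number of sites tends to infinity first, so all estimates have to be free of the dimension.

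\section{Main results}\label{section: main results}

\subsection{The dimension formula}

We call $f$ \textbf{primitive} if the differences $k-k'$ with $c_kc_{k'}\neq0$ generate $\Z^d$. The next three theorems solve Problem \ref{problem: main} for primitive $f$, and show that no other $f$ that couples the sites obeys the formula.

\begin{theorem}\label{theorem: sets}
Let $f$ be expanding and primitive. Every invariant set $X$ satisfies
\[
\mdimh(X)=\mdimm(X)=D_f(\htop(X)).
\]
\end{theorem}

\begin{theorem}\label{theorem: measures}
Let $f$ be expanding and primitive. For every ergodic measure $\mu$ the information dimension rate exists, and $\dim(\mu)=D_f(h_\mu)$.
\end{theorem}

The action is expansive (see \S\ref{section: upper bounds}), so every invariant set $X$ carries an ergodic measure of maximal entropy. By the two theorems, this measure has full dimension: $\dim(\mu)=\mdimh(X)$. No mixing, Markov or product structure is assumed.

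\begin{theorem}\label{theorem: sharp}
If an expanding $f$ is neither primitive nor a monomial, then some invariant set $X$ satisfies $\mdimm(X)<D_f(\htop(X))$.
\end{theorem}

\begin{example}[Nearest neighbour coupling]
Let $d=1$ and $f=a-u-u^{-1}$ with $a\geq4$. The mean Hausdorff dimension of an invariant set of entropy $h$ is the solution $D$ of
\[
\int_{-D/2}^{D/2}\log(a-2\cos2\pi\theta)\,d\theta=h .
\]
This applies, for instance, to the set of points whose space-time orbit avoids a given open arc, whenever this set is nonempty.

For a self-affine example, take $a\geq5$ and a subshift $Y\subset\{0,1\}^\Z$. Let $X$ consist of the points $\sum_{s\geq0}f^{-s-1}\omega_s \bmod 1$ with $\omega_s\in Y$. The operator $f^{-1}$ has norm at most $1/3$ on $\ell^\infty(\Z)$. Hence the coding is injective, and $\htop(X)$ is the entropy of $Y$. For $a=5$ and the full shift we get $D\approx0.526$. Dividing the entropy by the average exponent would give only $0.442$.
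\end{example}

\begin{remark}
Integrality of the coefficients is used in an essential way in Lemma \ref{lemma: blocks}. We make no claim about general real convolution operators, or about the attractors of dissipative lattices.
\end{remark}

\subsection{Entropy of spectral projections}

Let $\mu$ be ergodic, and let $y$ be the stationary random field obtained by lifting a $\mu$-random point to a fundamental interval. For a Borel set $E=-E\subset\T^d$, the field $1_Ef^ny$ is the part of $f^ny$ with frequencies in $E$. Let $\I(X)$ be the information per site about a field $X$ that survives the addition of standard Gaussian white noise. (Precise definitions are in \S\ref{section: preliminaries}.) We define the \textbf{projection entropy}
\[
h_\mu(E)=\lim_{n\to\infty}\frac1n\,\I(1_Ef^ny).
\]
It plays the role of the transverse entropy of Ledrappier and Young \cite{LY} and of the projection entropy of Feng and Hu \cite{FH}. The following theorem is the heart of the paper.

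\begin{theorem}\label{theorem: projection}
Let $f$ be expanding and primitive, and let $\mu$ be ergodic. For every symmetric Borel set $E\subset\T^d$,
\[
h_\mu(E)=\min\{h_\mu,\lambda(E)\}.
\]
\end{theorem}

The proof runs as follows. Suppose that $h_\mu(E)<h_\mu$. Szeg\H{o}'s theorem shows that a long block of digits is almost determined by its projection to $E$ at a much finer scale. Thus many blocks from the distant past make a random contribution at the present scale, and their sum looks Gaussian on finite windows. On the other hand, the distant past has almost no influence on the growth of information. We deduce that a certain Fisher information operator $J$ has a kernel.

The kernel is a random subspace of $\ell^2(\Z^d)$, equivariant in space and time. Primitivity forces it to be the space of all sequences with spectrum in a fixed set $A\subset E$. The frequencies in $A$ then carry their full entropy $\lambda(A)$. We remove them and repeat.

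Several ideas here have finite dimensional predecessors. The use of entropy hidden at fine scales is due to Hochman \cite{Hochman}. Gaussian smoothing of entropy appears in the work of Breuillard and Varj\'u \cite{BV}. Adding up the variances of disjoint blocks is the variance summation method of Kittle and Kogler \cite{KK}, and blocks of successively chosen lengths are also used in \cite{OpenAI}. For Szeg\H{o}'s theorem applied to integer valued processes, see \cite{BSW}.

\subsection{Organization of the paper}\label{subsection: organization}

In \S\ref{section: preliminaries} we set up Gaussian channels and digit expansions. The upper bounds and Theorem \ref{theorem: sharp} are proved in \S\ref{section: upper bounds}. We show in \S\ref{section: kernel} that $J$ has a kernel, and we identify the kernel in \S\ref{section: projection}; this gives Theorem \ref{theorem: projection}. The lower bounds are derived in \S\ref{section: completion}, which uses \S\S\ref{section: kernel}--\ref{section: projection} only through the statement of Theorem \ref{theorem: projection}.

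\section{Preliminaries}\label{section: preliminaries}

\subsection{Gaussian channels}

Consider a probability space with a measure preserving $\Z^d$-action $\sigma$. A \textbf{field} is a family $X(i)=X(0)\circ\sigma^i$ of square integrable real random variables or vectors. We write $\norm X^2=\E|X(0)|^2$. All $\sigma$-algebras on which we condition fields are $\sigma$-invariant, and a field in a conditioning stands for the $\sigma$-algebra generated by all its coordinates. The letter $G$, with or without decoration, denotes a \textbf{white noise}: a field of independent standard Gaussians, independent of the other data. We enlarge the space whenever a new one is needed.

A \textbf{multiplier} is a bounded Borel function $\varphi$ on $\T^d$ with $\varphi(-\theta)=\overline{\varphi(\theta)}$. It acts on $\ell^2(\Z^d)$ by $(\varphi v)(i)=\sum_k\varphi_kv(i+k)$, where the $\varphi_k$ are its Fourier coefficients. It acts on fields through the spectral theorem for $\sigma$. This action commutes with conditional expectations, and it multiplies the spectral measure by $|\varphi|^2$.

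For a finite valued field $b$, the entropy per site is
\[
H(b|\A)=\lim_{N\to\infty}N^{-d}H\bigl(b|_{[0,N)^d}\,\big|\,\A\bigr)=H\bigl(b(0)\,\big|\,\A,\ b(i)\ (i\prec0)\bigr),
\]
where $\prec$ is the lexicographic order. For any field $X$ we set
\[
\I(X|\A)=\lim_{N\to\infty}N^{-d}\,I\bigl(X|_{[0,N)^d};(X+G)|_{[0,N)^d}\,\big|\,\A\bigr),
\]
where $I$ is mutual information. We omit $\A$ when it is trivial.

Guo, Shamai and Verd\'u \cite{GSV} proved that a square integrable random vector $z$ satisfies
\[
\frac d{dt}I(z;\sqrt t\,z+G)=\frac12\,\E\bigl|z-\E[z|\sqrt t\,z+G]\bigr|^2 .
\]
Apply this to the cube $[0,N)^d$. By martingale convergence, the estimation error at a site far from the boundary is close to the error in infinite volume. Hence the limit above exists, and
\begin{equation}\label{eq: IMMSE}
\I(\sqrt t\,X|\A)=\frac12\int_0^t\norm{X-\E[X|\A,\sqrt r\,X+G]}^2dr .
\end{equation}
So $\I(\sqrt t\,X|\A)$ is increasing and concave in $t$, decreasing in $\A$, and at most $t\norm X^2/2$. It does not change if an $\A$-measurable field is added to $X$.

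We call $\rho=\E[G|\A,X+G]$ the \textbf{score} of the observation $(\A,X+G)$. Note that
\begin{equation}\label{eq: error}
X-\E[X|\A,X+G]=\rho-G .
\end{equation}
The fields $\rho$ and $G-\rho$ are orthogonal. For scalar $X$ their spectral measures therefore have densities with sum $1$.

\begin{lemma}\label{lemma: calculus}
The following hold. In (2)--(4) the fields are scalar.
\begin{enumerate}
\item $\I((X,Y)|\A)=\I(X|\A)+\I(Y|\A,X+G)$.
\item $\I(\varphi X|\A)$ depends on the multiplier $\varphi$ only through $|\varphi|$. If $0\leq\varphi\leq\varphi'$ and $\psi=(\varphi'^2-\varphi^2)^{1/2}$, then
\[
\I(\varphi'X|\A)-\I(\varphi X|\A)=\I(\psi X|\A,\varphi X+G).
\]
In particular, this difference is nonnegative and decreasing in $\A$.
\item Suppose also that $\varphi'\leq C\varphi$ for some constant $C$. Put $\varphi_t=(\varphi^2+t\psi^2)^{1/2}$, and let $w_t$ be the spectral density of the score of $(\A,\varphi_tX+G)$. Then the difference in (2) equals
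\[
\int_{\{\varphi>0\}}\log\frac{\varphi'}{\varphi}\,d\theta-\frac12\int_0^1\!\!\int_{\{\varphi>0\}}\frac{\psi^2}{\varphi_t^2}\,w_t\,d\theta\,dt .
\]
\item $|\I(X+U|\A)-\I(X|\A)|\leq\delta+\norm U^2/\delta$ for $0<\delta\leq1/2$.
\item If $X$ is measurable with respect to a finite valued field $b$, then
\[
\I(X|\A)=H(b|\A)-H(b|\A,X+G).
\]
Consequently $0\leq\I(X)-\I(X|\A)\leq H(b)-H(b|\A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Differentiate the information of $(X,\sqrt t\,Y)$ on a cube with respect to $t$, integrate over $[0,1]$, and pass to the limit as in \eqref{eq: IMMSE}.

(2) A unitary matrix of multipliers preserves white noise and is invertible. One such matrix turns the observation $(\varphi X+G_1,\psi X+G_2)$ into $(\varphi'X+G_1',G_2')$. A scalar one removes the phase of $\varphi$. Now use \eqref{eq: IMMSE} and (1).

(3) By (2) and \eqref{eq: IMMSE}, the difference is $\frac12\int_0^1\norm{\psi e_t}^2dt$, where $e_t=X-\E[X|\A,\varphi_tX+G]$. By \eqref{eq: error}, the field $\varphi_te_t$ has spectral density $1-w_t$.

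(4) From $X/\sqrt{1-\delta}+G_1$ and $U/\sqrt\delta+G_2$ we can form $X+U$ plus a white noise. Data processing and (1) give
\[
\I(X+U|\A)\leq\I(X/\sqrt{1-\delta}\,|\A)+\norm U^2/(2\delta).
\]
By (3), the first term on the right is at most $\I(X|\A)+\delta$. The reverse bound follows by symmetry.

(5) Let $\Lambda=[0,N)^d$. By martingale convergence and the formula of \cite{GSV}, the information about $X|_\Lambda$ in $(X+G)|_\Lambda$, given $\A$ and $b|_\Lambda$, is $o(N^d)$. So $\I(X|\A)$ is the limit of $N^{-d}I(b|_\Lambda;(X+G)|_\Lambda|\A)$. The lexicographic chain rule and martingale convergence give
\[
N^{-d}H\bigl(b|_\Lambda\,\big|\,\A,(X+G)|_\Lambda\bigr)\to H(b|\A,X+G).
\]
The last assertion follows because $H(b|X+G)\geq H(b|\A,X+G)$.
\end{proof}

\subsection{Covariance operators}

A \textbf{stationary operator} is a uniformly bounded random operator $A$ on $\ell^2(\Z^d)$ with $A(i+k,i'+k)=A(i,i')\circ\sigma^k$. These operators form a $*$-algebra that contains the multipliers and is closed under bounded Borel functional calculus. The functional $\tau(A)=\E A(0,0)$ is a faithful positive trace on it.

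The \textbf{covariance of a field $Z$ given $\Pi$} is the matrix $\E[Z(i)Z(i')|\Pi]$. Suppose that $\rho$ is the score of $(\A,X+G)$ and $\Pi\subset\A$. The covariances of $\rho$ and of $G-\rho$ add up to the identity. Hence both are stationary operators between $0$ and $1$.

\begin{lemma}\label{lemma: monotone}
Let $\varphi\leq\varphi'$ be positive multipliers bounded away from $0$, and let $\Pi\subset\A$. Let $J$ and $J'$ be the covariances given $\Pi$ of the scores of $(\A,\varphi X+G)$ and $(\A,\varphi'X+G')$. Then $\varphi J\varphi\leq\varphi'J'\varphi'$. The analogous inequality holds for the spectral densities of the scores.
\end{lemma}

\begin{proof}
Put $\psi=\varphi/\varphi'$ and realize $G$ as $\psi G'+(1-\psi^2)^{1/2}G''$. Then $O=\varphi X+G$ is a function of $\varphi'X+G'$ and $G''$. Moreover $G'-\psi G$ is independent of $(\A,X,G)$. So the two scores satisfy
\[
\psi\rho=\E[G'|\A,O]=\E[\rho'|\A,O].
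\]
Thus $\varphi\rho$ is a conditional expectation of $\varphi'\rho'$, and Jensen's inequality applies.
\end{proof}

\begin{remark}[Finite tori]\label{remark: finite}
We also need random vectors $z\in\R^\Lambda$, where $\Lambda=(\Z/L\Z)^d$, without stationarity. For these we write $\I(z|\A)=I(z;z+G|\A)$, with no normalization. Multipliers act through their values at the points of $(L^{-1}\Z/\Z)^d$.

Formula \eqref{eq: IMMSE}, Lemma \ref{lemma: calculus} and Lemma \ref{lemma: monotone} remain true, with $\norm z^2=\E|z|^2$, with integrals over $\T^d$ replaced by traces, and with the term $\delta$ in (4) multiplied by the number of coordinates. Positive multipliers are diagonal in the real Fourier basis. So the formula of \cite{GSV}, applied coordinatewise, gives the following for a piecewise smooth path $\varphi_r$ of such multipliers:
\begin{equation}\label{eq: finite path}
\frac d{dr}\bigl(\tr\log\varphi_r-\I(\varphi_rz)\bigr)=\tr\Bigl(\Bigl(\frac{d}{dr}\log\varphi_r\Bigr)J_{\varphi_r}\Bigr).
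\end{equation}
Here $J_\varphi$ is the covariance matrix of the score of $\varphi z+G$, and $0\leq J_\varphi\leq1$.
\end{remark}

\subsection{Digit expansions and projection entropy}\label{subsection: digits}

From now on $f$ is expanding. Put $f_-=\min|f|$ and $f_+=\max|f|$. The function $|f|$ is bounded away from $1$ on a complex neighbourhood of the torus. By Cauchy's estimates there are $C,\gamma>0$ such that
\begin{equation}\label{eq: decay}
|(f^{-n})_k|\leq Ce^{-\gamma(n+|k|)}\qquad(n\geq1,\ k\in\Z^d).
\end{equation}

Let $\mu$ be ergodic and $h=h_\mu$. Let $(\Omega,\PP)$ be the natural extension. Its points are sequences $(x_s)_{s\in\Z}$ in $\X$ with $x_{s+1}=T_fx_s$, and we denote the time shift by $S$. Choose $o\in[0,1)$ with $\mu(x(0)=o)=0$, and let $y_s$ be the lift of $x_s$ with coordinates in $[o-1,o)$. The \textbf{digits} $a_s=fy_s-y_{s+1}$ are bounded integer fields, and
\[
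y_s=\sum_{l\geq0}f^{-l-1}a_{s+l},\qquad
k_n:=\sum_{s=0}^{n-1}f^{n-1-s}a_s=f^ny_0-y_n .
\]
For $B\subset\Z$ we write $a_B=(a_s)_{s\in B}$. We let $\cP_s$ be the $\sigma$-algebra generated by $a_{(-\infty,s)}$. The digits generate $\Omega$, so
\begin{equation}\label{eq: rows}
H(a_{[0,n)}|\cP_0)=nh,\qquad H(a_{[0,n)})=nh+o(n).
\end{equation}

\begin{lemma}\label{lemma: superadditive}
Let $\varphi,\varphi',\psi$ be nonnegative multipliers with $\varphi\leq|f|^n$ and $\varphi'\geq\max(\varphi,|f|^n\psi)$. Then
\[
\I(\varphi'y_0|\cP_0)-\I(\varphi y_0|\cP_0)\geq\I(\psi y_0|\cP_0)-1/2 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lemma: calculus}(2), the left-hand side does not increase if we replace $\cP_0$ by $\cP_n$. Since $y_0-f^{-n}y_n$ is $\cP_n$-measurable, it then becomes
\[
\I(\varphi'f^{-n}y_n|\cP_n)-\I(\varphi f^{-n}y_n|\cP_n)\geq\I(\psi y_n|\cP_n)-\norm{y_n}^2/2 .\qedhere
\]
\end{proof}

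All subsets of $\T^d$ below are symmetric Borel sets. Put
\[
\Phi_E(n)=\I(1_Ef^ny_0|\cP_0).
\]
By Lemma \ref{lemma: superadditive}, the sequence $\Phi_E(n)-1/2$ is superadditive, so $\Phi_E(n)/n$ converges. By \eqref{eq: rows} and Lemma \ref{lemma: calculus}(4),(5), the numbers $\Phi_E(n)$, $\I(1_Ek_n)$ and $\I(1_Ef^ny_0)$ differ by $o(n)$, and they are at most $nh+o(n)$. Hence the limit $h_\mu(E)$ exists, and
\begin{equation}\label{eq: projection entropy}
h_\mu(E)=\lim_{n\to\infty}\frac{\Phi_E(n)}n=\lim_{n\to\infty}\frac{\I(1_Ek_n)}n\leq h .
\end{equation}
Lemma \ref{lemma: calculus}(3) gives $\I(1_Af^ny_0)\leq n\lambda(A)+1/2$. Together with Lemma \ref{lemma: calculus}(2), this yields
\begin{equation}\label{eq: Lipschitz in E}
0\leq h_\mu(E)-h_\mu(E\setminus A)\leq\lambda(A)\qquad(A\subset E).
\end{equation}

\section{Proof of the upper bounds}\label{section: upper bounds}

Primitivity is not needed in this section. For $c>0$ put $v(c)=\int(1-\chi/c)^+d\theta$.

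\begin{lemma}\label{lemma: ellipsoid}
Let $0<\varepsilon<1$ and $n=\lceil c^{-1}\log(1/\varepsilon)\rceil$. For large $N$, the set
\[
\{(f^{-n}z)|_{[0,N)^d}:\norm z_\infty\leq1\}
\]
can be covered by $\exp\bigl(N^d(v(c)\log(1/\varepsilon)+C)\bigr)$ cubes of side $\varepsilon$. Here $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Replace $z$ by the periodic extension of its restriction to $[-p,N+p)^d$. By \eqref{eq: decay}, if $p=p(\varepsilon)$ is large, this changes $f^{-n}z$ by at most $\varepsilon$ on $[0,N)^d$. Put $L=N+2p$. The periodic vectors $f^{-n}z$ lie in an ellipsoid with semi-axes $L^{d/2}|f(\theta)|^{-n}$, where $\theta\in(L^{-1}\Z/\Z)^d$. The cubes of the $\varepsilon$-grid that meet it lie in the ellipsoid with semi-axes $2L^{d/2}(|f(\theta)|^{-n}+\varepsilon)$. By comparison of volumes, there are at most
\[
e^{O(L^d)}\prod_\theta\bigl(1+|f(\theta)|^{-n}/\varepsilon\bigr)
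\]
of them. Finally, $\log(1+|f|^{-n}/\varepsilon)\leq\log2+(1-\chi/c)^+\log(1/\varepsilon)$.
\end{proof}

\begin{proposition}\label{proposition: upper}
The upper metric mean dimension of an invariant set $X$ is at most $D_f(\htop(X))$. For an ergodic measure $\mu$,
\[
\limsup_{q\to\infty}\frac{h_\mu(\sigma,\mathcal D_q)}{\log q}\leq D_f(h_\mu).
\]
\end{proposition}

\begin{proof}
Fix $c>0$, and let $n$ be as in Lemma \ref{lemma: ellipsoid}. For measures, take $\varepsilon=1/q$. Since $y_0=f^{-n}k_n+f^{-n}y_n$, the lemma gives
\[
h_\mu(\sigma,\mathcal D_q)\leq H(a_{[0,n)})+v(c)\log q+O(1).
\]
Now use \eqref{eq: rows} and \eqref{eq: KY}.

For sets, fix $\delta>0$ with $\delta(1+\sum_k|c_k|)<1$, and let $\eta>0$. For small $\varepsilon$, any fixed $p$ and large $N$, we can cover $X$ by $\exp((\htop(X)+\eta)nN^d)$ sets on each of which the coordinates
\[
(T_f^sx)(i),\qquad0\leq s\leq n,\quad i\in[-2p,N+2p)^d,
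\]
vary by at most $\delta$. Take $x,x'$ in one such set. Let $z_s$ be the lift of $T_f^sx-T_f^sx'$ with coordinates in $[-1/2,1/2)$. The sequences $e_s=fz_s-z_{s+1}$ are bounded and integer valued, and
\[
z_0=f^{-n}z_n+\sum_{s<n}f^{-s-1}e_s .
\]
By the choice of $\delta$, each $e_s$ with $s<n$ vanishes on $[-2p,N+2p)^d$, except within a bounded distance of the boundary. If $p=p(\varepsilon)$ is large, \eqref{eq: decay} shows that the last sum is at most $\varepsilon$ on $[-p,N+p)^d$. The coordinates outside this cube then contribute at most $\varepsilon$ to $\mathbf d_N$.

By Lemma \ref{lemma: ellipsoid}, each of our sets is therefore covered by $\exp\bigl(N^d(v(c)\log(1/\varepsilon)+O(1))\bigr)$ sets of $\mathbf d_N$-diameter $O(\varepsilon)$. So the upper metric mean dimension is at most $(\htop(X)+\eta)/c+v(c)$.
\end{proof}

If $\norm{z_s}_\infty\leq\delta$ for all $s\geq0$, the same computation gives $z_0=f^{-n}z_n\to0$. Thus the action is expansive. By the variational principle \cite{Misiurewicz} and upper semicontinuity of entropy, every invariant set has an ergodic measure of maximal entropy.

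\begin{proof}[Proof of Theorem \ref{theorem: sharp}]
There is a subgroup $\Gamma\subset\Z^d$ of finite index $q\geq2$ such that $f=u^kg$, where all exponents of $g$ lie in $\Gamma$. Let $X$ be the set of points that vanish outside some coset of $\Gamma$. This is an invariant set, and $\mdimm(X)=1/q$.

The points that vanish outside $\Gamma$ form a copy of $\T^\Gamma$, on which $\Gamma$ and $T_g=\sigma^{-k}T_f$ act. This full shift has metric mean dimension $1$. By Proposition \ref{proposition: upper}, its entropy is at least $\int\log|g|=\lambda(\T^d)$. The subaction has index $q$, so $\htop(X)\geq\lambda(\T^d)/q$.

Since $\chi$ is not constant, its sublevel set $E$ of measure $1/q$ satisfies $\lambda(E)<\lambda(\T^d)/q$. Hence $D_f(\htop(X))>1/q$.
\end{proof}

\section{Degeneracy of the Fisher information}\label{section: kernel}

We keep the notation of \S\ref{subsection: digits} and fix a set $E$. Put
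\[
X_j=1_Ef^jy_{-j}=1_E\sum_{s\geq-j}f^{-s-1}a_s,\qquad\Pi=\bigcap_{j\geq0}\cP_{-j}.
\]
Let $\varphi$ be a positive multiplier bounded away from $0$, and let $\rho_j^\varphi$ be the score of $(\cP_{-j},\varphi X_j+G)$. The field $X_{j+1}-X_j$ is $\cP_{-j}$-measurable. So the $\sigma$-algebras generated by these observations decrease with $j$. By the reverse martingale theorem, $\rho_j^\varphi$ converges in $L^2$ to a field $\rho^\varphi$, which is the conditional expectation of $G$ on their intersection.

Let $J^\varphi$ be the covariance of $\rho^\varphi$ given $\Pi$. We set $\varphi_0=2^{-1/2}$, and call $J=J^{\varphi_0}$ the \textbf{Fisher information operator}. Let $P$ be the orthogonal projection onto its kernel. This section proves the following.

\begin{proposition}\label{proposition: kernel}
If $|E|>0$ and $h_\mu(E)<h$, then $\tau(P)>0$.
\end{proposition}

We assume $|E|>0$ and $h_\mu(E)<h$ until the end of the section.

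\subsection{Blocks from the distant past}

We use the prediction theorem of Szeg\H{o} and Kolmogorov in the form due to Helson and Lowdenslager \cite{HL} (see also \cite[Chapter 8]{Rudin}). Let $e$ be a scalar field, and let $w$ be the density of the absolutely continuous part of its spectral measure. The theorem says that the squared $L^2$-distance from $e(0)$ to the span of $\{e(i):i\prec0\}$ is $\exp\int\log w\,d\theta$.

The next lemma finds a block of digits that is not yet resolved at the present scale, and whose unresolved part cannot be predicted from the other digits.

\begin{lemma}\label{lemma: blocks}
There is $c_*>0$ with the following property. For any $M\geq1$, $\beta>0$ and $\ell_0\in\mathbb N$, there is a finite interval of integers $B\subset(-\infty,-\ell_0)$ such that
\begin{gather*}
\int_1^2\norm{K-\E[K|\cQ,Z^t]}^2dt\geq c_*,\\
\int_1^2\norm{\E[K|\cQ,Z^t]-\E[K|Z^t]}^2dt\leq\beta .
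\end{gather*}
Here $K=M1_E\sum_{s\in B}f^{-s-1}a_s$ and $Z^t=\sqrt t\,K+G$, and $\cQ$ is generated by the $a_s$ with $s<0$, $s\notin B$.
\end{lemma}

\begin{proof}
Put $\kappa=\lceil\log f_+/\lambda(E)\rceil$. Let $n$ be large and $b=a_{[0,n)}$. Let $\cQ'$ be generated by $\cP_0$ and $a_{[n,n+\kappa n)}$. The chain rule and \eqref{eq: rows} give
\begin{equation}\label{eq: block independent}
H(b|\cQ')=(1+\kappa)nh-H(a_{[n,n+\kappa n)}|\cP_0)\geq nh-o(n).
\end{equation}
For $\ell\geq0$ define
\[
K_\ell=M1_Ef^\ell k_n,\qquad p(\ell,t)=\I(\sqrt t\,K_\ell|\cQ'),\qquad q(\ell,t)=\I(\sqrt t\,K_\ell)-p(\ell,t).
\]
By Lemma \ref{lemma: calculus}(3) and \eqref{eq: projection entropy},
\begin{equation}\label{eq: coarse}
p(\ell_0,2)\leq\I(1_Ek_n)+O(1)=nh_\mu(E)+o(n).
\end{equation}
We claim that
\begin{equation}\label{eq: fine}
p(\kappa n,2)\geq nh-o(n).
\end{equation}
Let $O=\sqrt2K_{\kappa n}+G$. By Lemma \ref{lemma: calculus}(5) and \eqref{eq: block independent}, it suffices to show that $H(b|k_n)=o(n)$ and $H(k_n|O)=O(1)$.

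For $0\leq s\leq n$ we have $x_s=f^{s-n}(k_n+y_n)\bmod1$. By \eqref{eq: decay}, the field $k_n$ determines $x_s$ up to an error $O(e^{-\gamma(n-s)})$ in each coordinate. The digit $a_s(0)$ is a function of finitely many coordinates of $x_s$ and $x_{s+1}$. It is locally constant where none of them equals $o$, which is almost everywhere. So $a_s(0)$ can be guessed from $k_n$ with an error probability that tends to $0$ as $n-s\to\infty$. Fano's inequality gives $H(b|k_n)=o(n)$.

Next let $e=k_n-\E[k_n|O]$, with spectral density $w$. By \eqref{eq: error}, we have $w\leq|f|^{-2\kappa n}$ on $E$. Also $\norm e\leq\norm{k_n}\leq2f_+^n$. By Jensen's inequality,
\[
\int\log w\,d\theta\leq-2\kappa n\lambda(E)+\log(1+\norm e^2)\leq\log5 .
\]
So $k_n(0)$ can be predicted from $O$ and $(k_n(i))_{i\prec0}$ with mean square error at most $5$. Since $k_n(0)$ is an integer, its conditional entropy is at most $\frac12\log(2\pi\mathrm e(5+\frac1{12}))$. This proves \eqref{eq: fine}.

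Put $p_\ell=p(\ell,2)-p(\ell,1)\in[0,1]$ and $q_\ell=q(\ell,2)-q(\ell,1)$. By concavity in $t$,
\[
p(\ell+1,2)-p(\ell,2)\leq p(\ell,2f_+^2)-p(\ell,2)\leq2f_+^2p_\ell .
\]
Thus \eqref{eq: coarse} and \eqref{eq: fine} give
\[
\sum_{\ell_0\leq\ell<\kappa n}p_\ell\geq\frac{n(h-h_\mu(E))}{2f_+^2}-o(n).
\]
By Lemma \ref{lemma: calculus}(2), $q(\ell,t)$ increases with the multiplier $\sqrt t\,|f|^\ell$. By Lemma \ref{lemma: calculus}(5),
\[
0\leq q(\ell,t)\leq H(b)-H(b|\cQ')=o(n).
\]
If $f_-^r\geq\sqrt2$, then $0\leq q_\ell\leq q(\ell+r,1)-q(\ell,1)$. Therefore $\sum_\ell q_\ell=o(n)$.

Set $c_*=(h-h_\mu(E))/(4\kappa f_+^2)$. For large $n$, some $\ell\in[\ell_0,\kappa n)$ satisfies $p_\ell-2q_\ell/\beta\geq c_*$. Then $p_\ell\geq c_*$ and $2q_\ell\leq\beta$. By \eqref{eq: IMMSE}, the numbers $2p_\ell$ and $2q_\ell$ are the two integrals in the statement, with $(K_\ell,\cQ')$ in place of $(K,\cQ)$.

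Finally, shift time so that $[0,n)$ becomes $B=[-n-\ell,-\ell)$. Then $K_\ell$ becomes $K$, and $\cQ'$ becomes a $\sigma$-algebra containing $\cQ$. Replacing it by $\cQ$ can only increase the first integral and decrease the second.
\end{proof}

\subsection{Proof of Proposition \ref{proposition: kernel}}

Let $0<\varepsilon<1/2$. We will construct a stationary operator $\Sigma$ with
\begin{equation}\label{eq: goal}
0\leq\Sigma\leq1,\qquad\tau(\Sigma)\geq c_*,\qquad\tau(\Sigma J)\leq18\varepsilon .
\end{equation}
This suffices. Indeed, for $\delta>0$ we have $1\leq1_{[0,\delta]}(J)+J/\delta$, and so $c_*\leq\tau(1_{[0,\delta]}(J))+18\varepsilon/\delta$. Letting $\varepsilon\to0$ and then $\delta\to0$ gives $\tau(P)\geq c_*$.

The order of the choices matters. We first fix a local test function, then the number of blocks, and then the blocks themselves.

\medskip\noindent\textbf{Step 1: The test function.}
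By dominated convergence we can choose $j$ such that
\begin{equation}\label{eq: choice of j}
\norm{\rho_j^{\varphi_0}-\rho^{\varphi_0}}\leq\varepsilon,\qquad
\frac12\int_{\varepsilon^4}^1\Bigl(\bigl\|\rho_j^{\sqrt t}\bigr\|^2-\bigl\|\rho^{\sqrt t}\bigr\|^2\Bigr)\frac{dt}t\leq\varepsilon^2 .
\end{equation}
The variable $\rho_j^{\varphi_0}(0)$ is a function of $\cP_{-j}$ and $X_j+\sqrt2G$. So there is a function $g$ with
\begin{equation}\label{eq: choice of g}
\E\bigl|g(X_j+\sqrt2G)-\rho_j^{\varphi_0}(0)\bigr|^2\leq\varepsilon^2
\end{equation}
and with the following properties. The value $g(V)$ depends only on the restriction of $V$ to a finite set $W\ni0$, and on finitely many digits $a_s(i)$ with $-j_1\leq s<-j$, for some $j_1>j$. We suppress the digits from the notation. As a function of $V|_W$, it is bounded and smooth, with bounded derivatives up to order three.

\medskip\noindent\textbf{Step 2: A sum of blocks.}
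Let $m$ be large. Apply Lemma \ref{lemma: blocks} $m$ times, with $M=\sqrt m$ and $\beta=\varepsilon^2/m$. We obtain intervals $B_1,\dots,B_m\subset(-\infty,-j_1)$, each lying to the left of the previous one. Denote the corresponding objects by $K_r$, $\cQ_r$ and $Z_r^t=\sqrt t\,K_r+G_r$, where the noises $G_r$ are independent. For $1\leq t\leq2$ put
\[
\xi_r^t=K_r-\E[K_r|\Pi,Z_r^t],\qquad\Xi^t=m^{-1/2}\sum_{r=1}^m\xi_r^t .
\]
By \eqref{eq: error}, $\sqrt t\,\xi_r^t=\E[G_r|\Pi,Z_r^t]-G_r$. So $\xi_r^t$ has mean zero given $\Pi$, its covariance given $\Pi$ is at most $1$, and $\E\,\xi_r^t(0)^4\leq48$.

Let $\Sigma_t$ be the average of these $m$ covariances, and put $\Sigma=\int_1^2\Sigma_t\,dt$. Then $0\leq\Sigma\leq1$. Since $\Pi\subset\cQ_r$, Lemma \ref{lemma: blocks} gives $\tau(\Sigma)\geq c_*$.

With further independent white noises $G,G',G''$, define $\Xi^t_*=\Sigma_t^{1/2}G''$ and
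\begin{align*}
V^t&=X_j+\Xi^t+G+(1-\Sigma_t)^{1/2}G',\\
V_*^t&=X_j+\Xi_*^t+G+(1-\Sigma_t)^{1/2}G'.
\end{align*}

\begin{claim}\label{claim: CLT}
We can choose $m$, and then $B_1,\dots,B_m$, so that
\[
\int_1^2\Bigl(\bigl|\E\,\Xi^t(0)g(V^t)-\E\,\Xi_*^t(0)g(V_*^t)\bigr|+\bigl|\E g(V^t)^2-\E g(V_*^t)^2\bigr|\Bigr)dt\leq\varepsilon .
\]
\end{claim}

\begin{proof}
Let $U_0$ consist of $X_j|_W$ and the digits on which $g$ depends. Let $U_r=\xi_r^t|_W$ for $r\geq1$. Given $\Pi$, the noise $G+(1-\Sigma_t)^{1/2}G'$ is independent of $(U_0,\dots,U_m)$.

First replace $U_0,\dots,U_m$ by copies that have the same conditional laws given $\Pi$, but are conditionally independent. For these copies we use Lindeberg's method. Given $\Pi$, we exchange $U_1,\dots,U_m$ one at a time for Gaussian vectors with the same covariances. As functions of $z=\Xi^t|_W$, our two integrands have third derivatives $O(1+|z(0)|)$. The moment bounds above show that each exchange costs $O(m^{-3/2})$. The total error is thus $O(m^{-1/2})$, with a constant that depends on $g$ but not on $t$ or the blocks. We fix $m$ so that this error is at most $\varepsilon/2$.

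It remains to compare the true vectors with the copies. For both, $\E\,\Xi^t(0)^2\leq m$. So we may truncate the factor $\Xi^t(0)$ at a level independent of the blocks, at a cost of at most $\varepsilon/4$. The integrands are then bounded Lipschitz functions of $(U_0,\dots,U_m)$, with bounds independent of the blocks.

Suppose that $B_1,\dots,B_r$ have been chosen, where $r\geq0$, and that the later blocks will lie in $(-\infty,-\ell)$. Then $U_{r+1},\dots,U_m$ are functions of $\cP_{-\ell}$ and $G_{r+1},\dots,G_m$. These noises are independent of $(U_r,\cP_{-\ell})$. By the reverse martingale theorem, the law of $U_r$ given $\cP_{-\ell}$ converges weakly, almost surely, to its law given $\Pi$ as $\ell\to\infty$. The expected bounded Lipschitz distance between these two laws, integrated over $t$, therefore tends to $0$.

We choose $\ell$ so large that replacing $U_r$ by its copy costs at most $\varepsilon/(4m)$, and use this $\ell$ as $\ell_0$ when choosing $B_{r+1}$. Replacing $U_0,U_1,\dots,U_{m-1}$ in this order proves the claim.
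\end{proof}

\noindent\textbf{Step 3: The sum cannot be estimated from the observation.}
Take $n$ such that all the blocks lie in $[-n,-j_1)$, and put $O=X_n+G$. Let $\cO$ be generated by the $a_s$ with $s<-j$ and $s\notin\bigcup_rB_r$. Let $\cW_t$ be generated by $\cO$ and $Z_1^t,\dots,Z_m^t$.

\begin{claim}\label{claim: invisible}
$\displaystyle\int_1^2\norm{\E[\Xi^t|\cW_t,O]}^2dt\leq25\varepsilon^2$.
\end{claim}

\begin{proof}
Let $K=(K_1,\dots,K_m)$, and let $Y$ be any scalar field measurable with respect to the digits. Expand $\I((Y,\sqrt t\,K)|\cO)$ in both orders by Lemma \ref{lemma: calculus}(1), for $t=1$ and $t=2$. With \eqref{eq: IMMSE}, this gives
\begin{equation}\label{eq: symmetry}
\begin{split}
&\I(Y|\cW_1)-\I(Y|\cW_2)\\
&\qquad=\frac12\int_1^2\sum_r\norm{\E[K_r|\cW_t,Y+G]-\E[K_r|\cW_t]}^2dt .
\end{split}
\end{equation}
We bound the left-hand side for $Y=X_n$.

By Lemma \ref{lemma: calculus}(2), the quantity $\delta(\A)=\I(X_n|\A)-\I(\varepsilon^2X_n|\A)$ is decreasing in $\A$. Each $\cW_t$ contains $\cP_{-n}$, and is contained in the $\sigma$-algebra generated by $\cP_{-j}$ and the independent noises $G_r$. Hence $\delta(\cP_{-j})\leq\delta(\cW_t)\leq\delta(\cP_{-n})$. By \eqref{eq: IMMSE} and \eqref{eq: error},
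\[
\delta(\cP_{-l})=\frac12\int_{\varepsilon^4}^1\Bigl(1-\bigl\|\rho_l^{\sqrt t}\bigr\|^2\Bigr)\frac{dt}t\qquad(l=j,n).
\]
So \eqref{eq: choice of j} gives $|\delta(\cW_1)-\delta(\cW_2)|\leq\varepsilon^2$.

Next put $R=1_E\sum_{-j\leq s<0}f^{-s-1}a_s$. Up to a $\cW_t$-measurable field,
\[
X_n=R+\Bigl(1_Ey_0-(mt)^{-1/2}\sum_rG_r\Bigr).
\]
The bracket has norm at most $2$. Lemma \ref{lemma: calculus}(4) gives
\[
\bigl|\I(\varepsilon^2X_n|\cW_t)-\I(\varepsilon^2R|\cW_t)\bigr|\leq5\varepsilon^2\qquad(t=1,2).
\]
Now apply \eqref{eq: symmetry} with $Y=\varepsilon^2R$. Both $\sigma$-algebras in its $r$th term contain $Z_r^t$. Both are contained in the one generated by $\cQ_r$, $Z_r^t$ and noises independent of the digits and of $G_r$. By Lemma \ref{lemma: blocks}, the right-hand side is at most $m\beta/2=\varepsilon^2/2$.

Altogether $\I(X_n|\cW_1)-\I(X_n|\cW_2)\leq12\varepsilon^2$. By \eqref{eq: symmetry} with $Y=X_n$,
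\[
\int_1^2\sum_r\norm{\E[K_r|\cW_t,O]-\E[K_r|\cW_t]}^2dt\leq24\varepsilon^2 .
\]
Lemma \ref{lemma: blocks} also gives
\[
\int_1^2\sum_r\norm{\E[K_r|\cW_t]-\E[K_r|\Pi,Z_r^t]}^2dt\leq m\beta=\varepsilon^2 .
\]
The two differences are orthogonal, and their sum is $\E[\xi_r^t|\cW_t,O]$. The claim follows from the Cauchy--Schwarz inequality in $r$.
\end{proof}

\noindent\textbf{Step 4: Comparison with the Gaussian model.}
Write $V_*^t=X_j+\sqrt2\,\tilde G$. Given the digits, $\tilde G$ is Gaussian with identity covariance. So it is a white noise independent of the digits, and
\[
\E[\Xi_*^t\,|\,\text{digits},\tilde G]=2^{-1/2}\Sigma_t\tilde G .
\]
By \eqref{eq: choice of g} we have $\E g(V_*^t)^2\leq(1+\varepsilon)^2$. Then Claim \ref{claim: CLT} gives $\int_1^2\E g(V^t)^2dt\leq4$.

The field $X_n-X_j-\Xi^t$ is $\cW_t$-measurable, and so are $\Sigma_t$ and the digits used by $g$. Hence $g(V^t)$ is a function of $\cW_t$, $O$ and the independent noise $G'$. By Claim \ref{claim: invisible} and the Cauchy--Schwarz inequality,
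\[
\int_1^2\bigl|\E\,\Xi^t(0)g(V^t)\bigr|\,dt\leq10\varepsilon .
\]
Using Claim \ref{claim: CLT} again, and the fact that $(\text{digits},\tilde G)$ has the law of $(\text{digits},G)$, we obtain
\[
\int_1^2\bigl|\E\,(\Sigma_tG)(0)\,g(X_j+\sqrt2G)\bigr|\,dt\leq11\sqrt2\,\varepsilon .
\]
Since $\norm{\Sigma_tG}\leq1$, we may replace $g(X_j+\sqrt2G)$ by $\rho^{\varphi_0}(0)$ at a cost of $2\varepsilon$, by \eqref{eq: choice of j} and \eqref{eq: choice of g}. Finally, $\Sigma_t$ is $\Pi$-measurable and $\E[G(i)\rho^{\varphi_0}(0)|\Pi]=J(i,0)$. Therefore
\[
\E\,(\Sigma_tG)(0)\rho^{\varphi_0}(0)=\tau(\Sigma_tJ).
\]
We conclude that $\tau(\Sigma J)\leq(11\sqrt2+2)\varepsilon\leq18\varepsilon$. This proves \eqref{eq: goal}, and hence Proposition \ref{proposition: kernel}. \qed

\section{Proof of Theorem \ref{theorem: projection}}\label{section: projection}

We keep the notation of \S\ref{section: kernel}, and assume from now on that $f$ is primitive.

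\subsection{Identifying the kernel}

\begin{lemma}\label{lemma: equivariance}
We have $(P\circ S)f=fP$.
\end{lemma}

\begin{proof}
Write $f=U|f|$, where $U$ is a unimodular multiplier. We have $X_j\circ S=fX_{j-1}$. The time shift carries $\cP_{-j}$ to $\cP_{-j+1}$ and preserves $\Pi$, and $U^*G$ is a white noise. It follows that
\[
J\circ S=UJ^{\varphi_0|f|}U^* .
\]
Lemma \ref{lemma: monotone}, in the limit $j\to\infty$, gives $J\leq|f|J^{\varphi_0|f|}|f|$. Hence $\ker(J\circ S)\subset f\ker J$.

For $r\in\R$, let $P_r$ be the projection onto $e^{r\chi}\ker J$. Explicitly,
\[
P_r=e^{r\chi}P\,(Pe^{2r\chi}P+1-P)^{-1}Pe^{r\chi}.
\]
This is a stationary operator that depends smoothly on $r$. Differentiating $P_re^{r\chi}P=e^{r\chi}P$ and $P_r^2=P_r$ gives
\[
P_r'=(1-P_r)\chi P_r+P_r\chi(1-P_r).
\]
Therefore
\begin{equation}\label{eq: trace derivative}
\frac d{dr}\tau(P_r)=0,\qquad\frac d{dr}\tau(\chi P_r)=2\tau\bigl(P_r\chi(1-P_r)\chi P_r\bigr)\geq0 .
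\end{equation}
We have shown that $P\circ S\leq UP_1U^*$. Both sides have trace $\tau(P)$, so they are equal. Then
\[
\tau(\chi P_1)=\tau(\chi\,(P\circ S))=\tau(\chi P).
\]
So the second derivative in \eqref{eq: trace derivative} vanishes on $[0,1]$. At $r=0$ this says that $(1-P)\chi P=0$, that is, $P$ commutes with $\chi$. Thus $P_1=P$ and $P\circ S=UPU^*=fPf^{-1}$.
\end{proof}

The next lemma is the only place in \S\S\ref{section: kernel}--\ref{section: projection} where primitivity and ergodicity are used.

\begin{lemma}\label{lemma: spectral kernel}
There is a non-random set $A\subset E$ such that $P=1_A$.
\end{lemma}

\begin{proof}
Write $\mathrm e(t)=e^{2\pi\sqrt{-1}\,t}$ and $p_i=P(0,i)$. The $(0,i)$ entry of the identity in Lemma \ref{lemma: equivariance} reads
\[
\sum_kc_k\,p_{i-k}\circ S=\sum_kc_k\,p_{i-k}\circ\sigma^k .
\]
The function $p(\theta)=\sum_ip_i\,\mathrm e(i\cdot\theta)$ belongs to $L^2(\T^d;L^2(\Omega))$. Decompose $L^2(\Omega)$ as a direct integral over $(\vartheta,\beta)\in\T^d\times\T$, so that $\sigma^k$ and $S$ act by $\mathrm e(k\cdot\vartheta)$ and $\mathrm e(\beta)$. The identity becomes
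\[
\bigl(f(\theta+\vartheta)-\mathrm e(\beta)f(\theta)\bigr)\,p(\theta;\vartheta,\beta)=0
\]
almost everywhere with respect to the product of $d\theta$ and the maximal spectral type.

The first factor is a trigonometric polynomial in $\theta$ with coefficients $c_k(\mathrm e(k\cdot\vartheta)-\mathrm e(\beta))$. By primitivity, these all vanish only for $(\vartheta,\beta)=0$. For every other $(\vartheta,\beta)$, the factor vanishes only on a null set of $\theta$. By Fubini's theorem, $p(\theta)$ is invariant under $\sigma$ and $S$ for almost every $\theta$. By ergodicity it is a constant.

So $P$ is a non-random multiplier. Being a real projection, it equals $1_A$ for a symmetric set $A$. Since $J1_A=0$, the spectral density of $\rho^{\varphi_0}$ vanishes on $A$. Outside $E$ this density equals $1$, because $1_{\T^d\setminus E}G$ can be read off from the observation. Hence $A\subset E$ up to a null set, which we discard.
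\end{proof}

\subsection{Removing saturated frequencies}

\begin{proposition}\label{proposition: removal}
If $|E|>0$ and $h_\mu(E)<h$, then there is $A\subset E$ with $|A|>0$ and $h_\mu(E)=h_\mu(E\setminus A)+\lambda(A)$.
\end{proposition}

\begin{proof}
Take $A$ from Lemma \ref{lemma: spectral kernel}. By Proposition \ref{proposition: kernel}, $|A|>0$. We have $\norm{1_A\rho_n^{\varphi_0}}\to\norm{1_A\rho^{\varphi_0}}=0$ as $n\to\infty$.

Fix $\ell\in\mathbb N$ and put $\varphi=\varphi_0(1_{\T^d\setminus A}+|f|^{-\ell}1_A)$. By Lemma \ref{lemma: monotone}, every multiplier $\varphi'$ between $\varphi$ and $\varphi_0$ satisfies
\[
\bigl\|1_A\rho_n^{\varphi'}\bigr\|\leq f_+^\ell\norm{1_A\rho_n^{\varphi_0}}.
\]
So Lemma \ref{lemma: calculus}(3) gives
\[
\I(\varphi_0X_n|\cP_{-n})-\I(\varphi X_n|\cP_{-n})\longrightarrow\ell\lambda(A)\qquad(n\to\infty).
\]
The first term is at most $\Phi_E(n)$. By stationarity, Lemma \ref{lemma: calculus}(3) and Lemma \ref{lemma: superadditive}, the second term is at least
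\[
\I\bigl((1_{E\setminus A}|f|^n+1_A|f|^{n-\ell})y_0\,\big|\,\cP_0\bigr)-\tfrac12\log2\geq\Phi_E(n-\ell)+\Phi_{E\setminus A}(\ell)-1 .
\]
Therefore
\[
\ell\,h_\mu(E)\geq\liminf_{n\to\infty}\bigl(\Phi_E(n)-\Phi_E(n-\ell)\bigr)\geq\ell\lambda(A)+\Phi_{E\setminus A}(\ell)-1 .
\]
Divide by $\ell$ and let $\ell\to\infty$. The opposite inequality is \eqref{eq: Lipschitz in E}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: projection}]
By \eqref{eq: projection entropy} it suffices to consider a set $E_0$ with $h_\mu(E_0)<h$, and to show that $h_\mu(E_0)=\lambda(E_0)$. Let $\mathcal C$ be the family of sets $E\subset E_0$ with
\[
\lambda(E)-h_\mu(E)=\lambda(E_0)-h_\mu(E_0).
\]
By \eqref{eq: Lipschitz in E}, it is closed under decreasing countable intersections. Choose $E_{l+1}\subset E_l$ in $\mathcal C$ whose measure is within $2^{-l}$ of the infimum over such sets. Then $E=\bigcap_lE_l$ belongs to $\mathcal C$, and has no subset in $\mathcal C$ of smaller measure.

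Since $h_\mu(E)\leq h_\mu(E_0)<h$, Proposition \ref{proposition: removal} forces $|E|=0$. Hence $\lambda(E_0)-h_\mu(E_0)=0$.
\end{proof}

\section{Completion of the proofs of Theorems \ref{theorem: sets} and \ref{theorem: measures}}\label{section: completion}

Theorem \ref{theorem: projection} is a statement about averages. For mean Hausdorff dimension we need a lower bound that survives conditioning on a small set, and that holds at all scales for a fixed number of sites.

\subsection{Entropy of conditioned measures}

We use the pointwise ergodic theorem of Dunford and Zygmund \cite[\S6.1]{Krengel}. For an ergodic action of $\Z^{d+1}$, it says that the averages of a bounded function over boxes with a corner at the origin converge almost surely to its mean when all side lengths tend to infinity. Splitting into orthants gives the same conclusion for boxes $\Lambda\times[0,n)$, where $\Lambda$ is a cube containing $0$.

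\begin{proposition}\label{proposition: lower}
Let $\mu$ be ergodic, $0<\alpha<D_f(h_\mu)$ and $\kappa,\delta>0$. There are $n_0$ and $\cG\subset\Omega$ with $\PP(\cG)>1-\delta$ such that the following holds. Let $n\geq n_0$, and let $W\subset\Z^d$ be a cube that contains $0$ and has side at least $\kappa n$. Let $\cG'\subset\cG$ satisfy $\PP(\cG')\geq e^{-n}$, and put $\nu=\PP(\,\cdot\,|\cG')$. Let $\zeta$ be a finite partition of $\cG'$ on whose atoms each coordinate $x_0(i)$, $i\in W$, varies by at most $e^{-n}$. Then
\[
H_\nu(\zeta)\geq\alpha n|W| .
\]
\end{proposition}

\begin{proof}
Choose $c'<c$ such that $E=\{\chi<c\}$ and $E'=\{\chi<c'\}$ satisfy $\lambda(E)\leq h$ and $|E'|>\alpha$. By Theorem \ref{theorem: projection}, $h_\mu(E)=\lambda(E)$. Choose $\varepsilon>0$ with $(1-\varepsilon)|E'|>\alpha$.

Below, $\eta>0$ is small, $R\geq1/\eta$ is a large integer, and $n$ is large in terms of both. The constants $C$ and the constants in $O(\cdot)$ may depend on $f,h,c,c',\varepsilon,\kappa$, but not on $\eta$, $R$, $n$, $W$ or $\nu$.

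Enlarge $W$ by $\lceil2/\gamma\rceil n$ in every direction, to obtain a cube $\Lambda$ of side $L$. Then $|\Lambda|\leq C|W|$. Identify $\Lambda$ with $(\Z/L\Z)^d$. Put $b_s=a_s|_\Lambda$ and, using cyclic convolution,
\[
z_s=\sum_{l\geq0}f^{-l-1}b_{s+l},\qquad k^{(s)}=f^Rz_s-z_{s+R}.
\]
Note that $k^{(s)}$ is a function of $b_{[s,s+R)}$. By \eqref{eq: decay}, the $z_s$ have uniformly bounded coordinates, and $|z_0-y_0|\leq e^{-n}$ on $W$. We use the notation of Remark \ref{remark: finite}, and all finite dimensional quantities are computed under $\nu$. The boundaries of $E$ and $E'$ are null, so $\tr(1_E\chi)/|\Lambda|\to\lambda(E)$ and $\tr(1_{E'})/|\Lambda|\to|E'|$ as $L\to\infty$.

\medskip\noindent\textbf{Step 1: Information in blocks of $R$ rows.}
Let $n_*$ be the least multiple of $R$ with $n_*\geq3n/\log f_-$, and put
\[
\iota_s=\I\bigl(1_Ek^{(s)}\,\big|\,b_{[0,s)}\bigr).
\]
By Lemma \ref{lemma: calculus}(3),(4),
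\begin{equation}\label{eq: iota upper}
\iota_s\leq(\lambda(E)+C\eta)R|\Lambda| .
\end{equation}
We claim that, for a suitable $\cG$, there is a residue class $\mathcal R$ modulo $R$, depending on $\nu$ and $\Lambda$, such that
\begin{equation}\label{eq: iota lower}
\sum_{s\in\mathcal R\cap[0,n_*)}\iota_s\geq(\lambda(E)-C\eta)\,n_*|\Lambda| .
\end{equation}

For a smooth multiplier $0\leq\psi\leq1_E$, Lemma \ref{lemma: calculus}(2),(5) gives
\begin{equation}\label{eq: two entropies}
\iota_s\geq H_\nu\bigl(b_{[s,s+R)}\,\big|\,b_{[0,s)}\bigr)-H_\nu\bigl(b_{[s,s+R)}\,\big|\,\psi k^{(s)}+G\bigr).
\end{equation}
We estimate the two terms separately.

Consider the second term. By \eqref{eq: rows}, \eqref{eq: projection entropy} and Lemma \ref{lemma: calculus}(5), for large $R$ the stationary entropy $H(a_{[0,R)}|1_Ek_R+G)$ is less than $R(h-\lambda(E)+\eta)$. Since $E$ is open, smooth multipliers increase to $1_E$ pointwise. By Lemma \ref{lemma: calculus}(4), the strict bound persists when $1_E$ is replaced by a suitable $\psi$.

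By martingale convergence, there is then a probability vector $\pi$ on the alphabet of $a_{[0,R)}$ with the following properties. Its entries are bounded away from $0$. It depends continuously on finitely many coordinates of $\psi k_R+G$ and finitely many symbols $a_{[0,R)}(i)$ with $i\prec0$. The expectation of $-\log\pi(a_{[0,R)}(0))$ is less than $R(h-\lambda(E)+\eta)$.

Let $\omega$ be the average of $-\log\pi(a_{[0,R)}(0))$ over $G$. This is a continuous function of the digits, because $\psi$ has summable Fourier coefficients. The lexicographic chain rule and Gibbs' inequality bound the second term in \eqref{eq: two entropies} by
\[
\sum_{i\in\Lambda}\E_\nu[\omega\circ\sigma^iS^s]+o(|\Lambda|).
\]
The error comes from the boundary of $\Lambda$ and is uniform in $s$ and $\nu$.

Consider now the first term. Order the points $v=(s,i)$ of $\Z^{d+1}$ lexicographically, and let $\Delta=[0,n_*)\times\Lambda$. Let $p_v$ be the $\PP$-conditional probability of the actual digit at $v$, given all earlier digits. Let $q_v$ be the same probability given only the earlier digits in $\Delta$. The conditional expectation of $q_v/p_v$ given the earlier digits is at most $1$. Hence $\E\prod_{v\in\Delta}q_v/p_v\leq1$. Since $\nu\leq e^n\PP$, Jensen's inequality gives
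\[
H_\nu(b_{[0,n_*)})\geq-\E_\nu\sum_{v\in\Delta}\log q_v-n\geq-\E_\nu\sum_{v\in\Delta}\log p_v-2n .
\]
The nonnegative function $-\log p_0$ has mean $h$. Let $\omega'$ be a bounded truncation of it with mean greater than $h-\eta$.

By the ergodic theorem and Egorov's theorem, there is $\cG$ with $\PP(\cG)>1-\delta$ on which the box averages of $\omega$ and $\omega'$ converge uniformly. For large $n$, the first terms in \eqref{eq: two entropies}, summed over any residue class in $[0,n_*)$, add up to at least
\[
H_\nu(b_{[0,n_*)})-CR|\Lambda|\geq(h-2\eta)n_*|\Lambda| .
\]
For at least one residue class, the second terms add up to at most $(h-\lambda(E)+2\eta)n_*|\Lambda|$. This proves \eqref{eq: iota lower}.

\medskip\noindent\textbf{Step 2: The score is small on $E'$.}
Let $J_\varphi$ be the covariance matrix of the score of $\varphi z_0+G$. We claim that
\begin{equation}\label{eq: small score}
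\int_{\varepsilon n}^n\tr(1_{E'}J_{e^r})\,dr\leq C\eta n|\Lambda| .
\end{equation}
The interval $[\varepsilon n,n]$ is covered by at most $C$ intervals of the form $I=[c's_0,cs_0]\cap[0,n]$, with $s_0\in\mathcal R$ and $0\leq s_0\leq n/c'$. Fix one of them.

Let $s_1$ be the least multiple of $R$ with $s_1\geq n/\log f_-$. Since $c'>\log f_-$, we have $s_0+s_1\leq n_*$. For $s\geq s_0$, let $\psi_s$ be the multiplier equal to $|f|^s$ on $E$ and to $|f|^{s_0}$ elsewhere. The proof of Lemma \ref{lemma: superadditive}, with conditioning on $b_{[0,s)}$, and Lemma \ref{lemma: calculus}(4) give
\[
\I(\psi_{s+R}z_0)-\I(\psi_sz_0)\geq\I\bigl(1_Ef^Rz_s\,\big|\,b_{[0,s)}\bigr)-C|\Lambda|\geq\iota_s-C|\Lambda| .
\]
Sum over $s\in\mathcal R\cap[s_0,s_0+s_1)$. By \eqref{eq: iota upper} and \eqref{eq: iota lower}, these $\iota_s$ add up to at least $(s_1\lambda(E)-C\eta n)|\Lambda|$. So the function $\Theta(\varphi)=\tr\log\varphi-\I(\varphi z_0)$ satisfies
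\[
\Theta(\psi_{s_0+s_1})-\Theta(\psi_{s_0})\leq C\eta n|\Lambda| .
\]
By \eqref{eq: finite path}, $\Theta$ is increasing in $\varphi$.

For $r\in I$ put $\varphi_r=\max(e^r,|f|^{s_0})$. Then $\psi_{s_0}\leq\varphi_r\leq\psi_{s_0+s_1}$, and $\varphi_r=e^r$ on $E'$. By \eqref{eq: finite path} and Lemma \ref{lemma: monotone},
\[
\frac d{dr}\Theta(\varphi_r)\geq\tr(1_{E'}J_{\varphi_r})\geq\tr(1_{E'}J_{e^r}).
\]
Integrating over $I$ and summing over the intervals gives \eqref{eq: small score}.

\medskip\noindent\textbf{Step 3: Restriction to $W$.}
Let $\mathsf p$ be the coordinate projection onto $W$. Observing all of $\Lambda$ can only reduce the estimation error on $W$. So \eqref{eq: IMMSE} and \eqref{eq: error} give
\[
\I(e^nz_0|_W)\geq\int_{\varepsilon n}^n\bigl(|W|-\tr(\mathsf pJ_{e^r})\bigr)\,dr .
\]
For any matrix $0\leq J\leq1$, the triangle inequality for the Hilbert--Schmidt norm of $J^{1/2}\mathsf p$ gives
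\[
\tr(\mathsf pJ)^{1/2}\leq\tr\bigl(\mathsf p(1-1_{E'})\bigr)^{1/2}+\tr(1_{E'}J)^{1/2}.
\]
Multipliers have constant diagonal, so $\tr(\mathsf p(1-1_{E'}))=(1-|E'|+o(1))|W|$. Hence
\[
|W|-\tr(\mathsf pJ)\geq(|E'|-o(1))|W|-3\bigl(|\Lambda|\tr(1_{E'}J)\bigr)^{1/2}.
\]
By \eqref{eq: small score} and the Cauchy--Schwarz inequality,
\[
\I(e^nz_0|_W)\geq\bigl((1-\varepsilon)|E'|-C\sqrt\eta-o(1)\bigr)\,n|W| .
\]

Finally, split each atom of $\zeta$ into at most $2^{|W|}$ pieces on which the lifted coordinates $y_0(i)$, $i\in W$, vary by at most $e^{-n}$. Then $e^nz_0|_W$ is within $2$ in each coordinate of a function of the refined partition. By Lemma \ref{lemma: calculus}(4),
\[
\I(e^nz_0|_W)\leq H_\nu(\zeta)+C|W| .
\]
The proposition follows when $\eta$ is small and $n$ is large.
\end{proof}

\subsection{Proofs of the dimension formulas}

The upper bounds are Proposition \ref{proposition: upper}. Only the lower bounds remain, and for these we may assume that the entropy is positive.

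\begin{proof}[Proof of Theorem \ref{theorem: measures}]
Let $0<\alpha<D_f(h_\mu)$ and $\delta>0$. Apply Proposition \ref{proposition: lower} with $\kappa=1$, $\cG'=\cG$, $n=\lfloor\log q\rfloor$ and $W=[0,N)^d$. For $\zeta$ take the join of the translates of $\mathcal D_q$ over $W$, restricted to $\cG$. By concavity of entropy, letting $N\to\infty$ gives
\[
h_\mu(\sigma,\mathcal D_q)\geq(1-\delta)\,\alpha\lfloor\log q\rfloor
\]
for all large $q$. Now let $\delta\to0$ and $\alpha\to D_f(h_\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: sets}]
Let $\mu$ be an ergodic measure of maximal entropy on $X$. Take $0<\alpha_0<\alpha<D_f(\htop(X))$, and choose $0<\kappa<1/2$ with $(1-\kappa)\alpha>\alpha_0$. Let $\cG$ be given by Proposition \ref{proposition: lower} with $\delta=1/2$. We show that, if $\varepsilon$ is small enough, then
\[
\dim_{\mathrm H}(X,\mathbf d_N,\varepsilon)\geq\alpha_0N^d\qquad\text{for every }N\geq1 .
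\]

Suppose not. Then $X$ has a countable cover by closed sets $U_l$ of $\mathbf d_N$-diameter less than $\delta_l$, where $\delta_l<\varepsilon$ and $\sum_l\delta_l^{\alpha_0N^d}<1$. Let $\mathcal U_n$ be the family of those $U_l$ with $e^{-n-1}<\delta_l\leq e^{-n}$. Then
\[
\log|\mathcal U_n|\leq(n+1)\alpha_0N^d .
\]
The family $\mathcal U_n$ is empty for $n<\log(1/\varepsilon)-1$. For small $\varepsilon$, the sum of $e^{-n/2}$ over the remaining $n$ is less than $1/2$. So there is $n\geq\log(1/\varepsilon)-1$ such that the set
\[
\cG'=\cG\cap\Bigl\{x_0\in\bigcup\mathcal U_n\Bigr\}
\]
has probability at least $e^{-n/2}$.

Put $p=\lfloor\kappa n\rfloor$, $n'=n-p$ and $W=[-p,N+p)^d$. The side of $W$ is at least $\kappa n'$, and $\PP(\cG')\geq e^{-n'}$. By the definition of $\mathbf d_N$, each coordinate in $W$ varies by at most $2^pe^{-n}\leq e^{-n'}$ on every member of $\mathcal U_n$. Make these members disjoint, and apply Proposition \ref{proposition: lower} with $n'$ in place of $n$. We obtain
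\[
(1-\kappa)\alpha nN^d\leq\alpha n'|W|\leq\log|\mathcal U_n|\leq(n+1)\alpha_0N^d .
\]
This is impossible when $\varepsilon$ is small, since $n$ is then large.

Hence the lower mean Hausdorff dimension of $X$ is at least $D_f(\htop(X))$. Together with Proposition \ref{proposition: upper}, this proves the theorem.
\end{proof}

\end{document}
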